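# A 5.32-Approximation for the k-Traveling Repairmen Problem and Applications to Dispatching with Group Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** A firm sends $k$ vehicles from one depot to clients in a metric space and wants to minimize their total weighted waiting time. For arbitrary $k$, the best published approximation ratio for this $k$-traveling repairmen problem is $7.183$ (Post and Swamy 2015), twice the classical ratio for one vehicle.

We first give a deterministic polynomial-time $5.32$-approximation. We copy every client once for each time horizon, choose one tree per horizon, and round the trees to a schedule without looking at the weights. We then let the firm bound the waiting times of arbitrarily many groups of clients, and obtain a bi-criteria $(5.32,5.32)$-approximation. Both results rest on a new theorem on trees: one can find a single tree that covers as much weight as the best $k$ bounded-length paths, is barely longer than their combined budget, and accounts for how far they stray from the depot.

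## 1. Introduction

Repair crews, couriers and emergency teams are judged by how long their clients wait. A dispatcher must decide which vehicle serves each client and in what order. As in ranking a list of products, every early choice delays what follows it. In routing, however, the size of that delay also depends on the preceding choice.

With one vehicle, this is the minimum latency problem. Blum et al. (1994) gave the first constant-factor approximation. Goemans and Kleinberg (1998) improved it, and Chaudhuri et al. (2003) reached $\mu^*\approx3.591$, the root of $x\ln x=x+1$. We study the version with a fleet of any size, introduced by Fakcharoenphol et al. (2007).

> **Problem 1 ($k$-Traveling Repairmen).** We are given a set $V$ of $n$ clients, a depot $r$, a metric $d$ on $V\cup\{r\}$, weights $w_v\ge0$, and an integer $k\ge1$. A *schedule* consists of $k$ walks from $r$, traversed at unit speed, that together visit $V$. The *latency* $\tau_v$ is the first time at which $v$ is visited. Find a schedule minimizing $\sum_v w_v\tau_v$.

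The number $k$ is part of the input, and we may assume $k\le n$. All data are rational. Post and Swamy (2015) obtained the ratio $2\mu^*\approx7.183$. To our knowledge, it has remained open whether this factor of two can be reduced.

A small total latency can hide poor service to one neighborhood or one class of contracts. We therefore also consider service guarantees for groups, which may overlap.

> **Problem 2 ($k$-Traveling Repairmen with Group Constraints).** We are also given weights $w^\gamma_v\ge0$ and a bound $B_\gamma$ for each group $\gamma=1,\dots,\Gamma$. Find a random schedule minimizing $\mathbb E[\sum_v w_v\tau_v]$ subject to $\mathbb E[\sum_v w^\gamma_v\tau_v]\le B_\gamma$ for every $\gamma$.

Randomization matters here. Take one vehicle and two clients at distance $1$ on opposite sides of the depot. A coin toss gives each client expected latency $2$, whereas every fixed schedule makes one of them wait at least $3$.

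### 1.1 Overview of Technical Contributions

Let $\mu\approx4.3191$ be the root of $x\ln x=x+2$. We approximate both problems within a factor arbitrarily close to $1+\mu<5.32$ (Theorems 1 and 2).

Our plan resembles, and our treatment of group constraints follows, the work of Asadpour, Niazadeh, Saberi and Shameli (2020) on product ranking. They copy each element once per position, replace permutations by capacity limits on prefixes, and recover an ordering by keeping each element's earliest copy. For group constraints, they compute one distribution over sets per prefix by approximate dual separation, and round obliviously to the objective. For us, prefixes are time horizons, sets are trees, and the capacity at horizon $t$ is a total length of about $kt$.

The difficulty is to share a tree among $k$ vehicles. Doubling it and cutting it evenly gives pieces of length $2t$. Joining both ends of a piece to the depot can cost another $2t$, which is the source of the factor two. We reduce this loss in three steps.

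**Step (i): cutting by regret.** We space the cuts evenly in *regret*, which is distance traveled minus distance from the depot. In expectation, a client $v$ is then reached about $d(r,v)+t$ after its tour starts, wherever the cuts lie.

**Step (ii): paying for the return trips.** At time $s$, a vehicle is within distance $s$ of the depot. Its average distance during $[0,t]$ is thus at most $t/2$. If our tree inherits this bound, its tours have average length about $3t$ instead of $4t$.

**Step (iii): finding the tree.** Lagrangian relaxation gives a mixture of trees that has the right properties on average. This is insufficient, because the cost of a schedule is not linear in these properties. Theorem 3 turns such a mixture into a single tree that meets the length budget.

### 1.2 Related Work

On the side of methods, concatenating tours at geometrically growing horizons goes back to Blum et al. (1994) and Goemans and Kleinberg (1998). Chakrabarty and Swamy (2016) and Post and Swamy (2015) used time-indexed configuration LPs with approximate separation for latency problems. Tour splitting is due to Frederickson et al. (1978), and averaging over the offset of the cuts to Haimovich and Rinnooy Kan (1985). Friggstad and Swamy (2014) split paths by regret. Our cutting lemma combines these ideas.

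Theorem 3 extends a result of Chaudhuri et al. (2003) from one path to many. Its proof uses the moat-growing algorithm of Goemans and Williamson (1995), with the root's moat also growing as in Johnson et al. (2000). Interpolation between two Lagrangian solutions follows the example of Garg (1996), and guessing a few well-spread vertices follows Arora and Karakostas (2006). Our Lemma 4 is in the spirit of the bridge lemma of Byrka et al. (2013).

On the side of applications, the ratio for Problem 1 fell from $16.994$ (Fakcharoenphol et al. 2007) to about $8.5$ (Chaudhuri et al. 2003), and then to $7.183$. The closest work is Post and Swamy (2015). They find a tree whose length plus uncovered penalty is at most that of any family of rooted paths. Dezfuli et al. (2021) obtain this guarantee, and the same ratio $7.183$, combinatorially. Neither of these tree guarantees imposes a hard length budget. For one vehicle, Sitters (2014) gives approximation schemes on trees and in the plane.

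## 2. Minimizing Total Latency with k Repairmen

Write $h(v)=d(r,v)$ for the *height* of $v$. After removing clients at the depot and scaling, we have $h(v)\ge1$ for all clients. The *moment* of an edge $uv$ is
$$m(uv)=d(u,v)\,\frac{h(u)+h(v)}2 .$$
Functions on edges and vertices are extended to sets by summation. For a tree $T$, let $\overline T$ be the set of clients outside $T$. Let $\mathrm{OPT}(w)$ be the optimum of Problem 1.

A *$t$-fleet* is a family of at most $k$ paths from $r$, each of length at most $t$. Let $u_w(t)$ be the least weight that a $t$-fleet can leave unvisited.

Fix a rational $\varepsilon\in(0,1]$. Let $q$ be the least integer for which $\kappa:=(1+\varepsilon)^q\ge\mu$. The horizons are $t_i=(\varepsilon/\kappa)(1+\varepsilon)^i$ for $i\ge0$. Let $I$ be the first index with $t_I\ge h(V)$; it is polynomial in the input size.

A tree $T$ is *$i$-admissible* if it contains $r$ and $d(T)\le(1+\varepsilon)kt_i$. Its *price* is
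$$p_i(T)=(1+\varepsilon)(1+\kappa)t_i+\frac{2m(T)}{kt_i}.$$
The price will bound the delay to each client that $T$ misses. We prove the next proposition in Section 4.

**Proposition 1.** *Given $i$ and rational weights $w\ge0$, one can find in deterministic polynomial time an $i$-admissible tree $T$ with*
$$p_i(T)\,w(\overline T)\le(1+\varepsilon)^2(\kappa+2)\,t_i\,u_w(t_i).$$

> **Algorithm 1: Minimizing Total Latency**
>
> 1. For $i<I$, obtain $T_i$ from Proposition 1. For $i\ge I$, let $T_i$ be the star joining $r$ to all clients, which is $i$-admissible.
> 2. Draw $\theta$ uniformly from $\{0,\dots,q-1\}$. The *rounds* are $\theta,\theta+q,\theta+2q,\dots$, ending with the first of these that is at least $I$.
> 3. For each round $i$, cut $T_i$ into $k$ tours by Lemma 1 below, with spacing $\ell_i=2(1+\varepsilon)t_i$.
> 4. Assign each round's tours to the vehicles by an independent uniform cyclic shift. Each vehicle runs its tours in order, without waiting.
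> 5. **Post-processing.** Keep one earliest visit to each client and shortcut all others.

Put $\rho=(1+\varepsilon)^4\mu$.

**Theorem 1.** *The expected cost of Algorithm 1 is at most*
$$(1+2\varepsilon)\sum_v w_vh(v)+\rho\,\mathrm{OPT}(w)\le(1+2\varepsilon+\rho)\,\mathrm{OPT}(w).$$
*The algorithm can be derandomized. In particular, Problem 1 has a deterministic polynomial-time $5.32$-approximation.*

### 2.1 Analyzing Algorithm 1

**(I) Cutting one tree.** A *tour* is a closed walk from $r$, possibly empty.

**Lemma 1.** *Let $T\ni r$ be a tree with $2d(T)\le k\ell$. One can sample $k$ tours covering the clients of $T$ such that:*

*(a) each client $v$ of $T$ is reached within expected time $h(v)+\ell/2$ from the start of its tour;*

*(b) the expected average length of the tours is at most $\ell+4m(T)/(k\ell)$.*

*Proof.* Traverse the doubled tree from $r$ at unit speed, wait at $r$ until time $k\ell$, and extend this motion periodically. Let $H(\sigma)$ be the height at time $\sigma$, interpolated linearly along edges. By the triangle inequality, $H$ is $1$-Lipschitz. Hence both $\sigma+H(\sigma)$ and the regret
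$$\varphi(\sigma)=\sigma-H(\sigma)$$
are continuous and nondecreasing. Also, $\varphi(\sigma+k\ell)=\varphi(\sigma)+k\ell$.

Designate one visit to each client, together with its periodic repetitions. Draw $\xi$ uniformly from $[0,\ell)$, and let $b_j$ be the least $\sigma$ with $\varphi(\sigma)=\xi+j\ell$. Then $b_k=b_0+k\ell$. For $0\le j<k$, tour $j$ visits, in order, the clients with a designated visit in $[b_j,b_{j+1})$.

Suppose these visits run from time $\sigma'$ to time $\sigma''$, and that $v$ is visited at $\sigma_v$. The tour reaches $v$ within time
$$H(\sigma')+\sigma_v-\sigma'=h(v)+\varphi(\sigma_v)-\varphi(\sigma')\le h(v)+\varphi(\sigma_v)-\varphi(b_j).$$
The last difference equals $(\varphi(\sigma_v)-\xi)\bmod\ell$, which is uniform on $[0,\ell)$. This proves (a).

The length of the tour is at most
$$\sigma''+H(\sigma'')-\varphi(\sigma')\le b_{j+1}+H(b_{j+1})-\varphi(b_j)=\ell+2H(b_{j+1}).$$
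The final bound also holds for an empty tour. Since $\int HH'=0$ over a period,
$$\mathbb E\sum_{j=1}^kH(b_j)=\frac1\ell\int_0^{k\ell}H(1-H')\,d\sigma=\frac1\ell\int_0^{k\ell}H\,d\sigma=\frac{2m(T)}\ell .$$
This proves (b). ∎

**(II) The oblivious rounding.** Steps 2–5 never consult the weights, and their guarantee holds for each client separately.

**Proposition 2.** *For any admissible trees $T_0,\dots,T_{I-1}$, Steps 2–5 give every client $v$*
$$\mathbb E[\tau_v]\le(1+2\varepsilon)h(v)+\frac1q\sum_{i<I:\ v\notin T_i}p_i(T_i).$$

*Proof.* Post-processing increases no latency, so we ignore it. Fix $\theta$, and let $i$ be the first round with $v\in T_i$. The vehicle serving $v$ in round $i$ receives a uniformly random tour in each earlier round. By Lemma 1, with sums taken over rounds $j<i$,
$$\mathbb E[\tau_v\mid\theta]\le h(v)+\frac{\ell_i}2+\sum_j\Big(\ell_j+\frac{2m(T_j)}{kt_j}\Big)=h(v)+\frac{\ell_\theta}2+\sum_jp_j(T_j).$$
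The equality uses $(\ell_j+\ell_{j+q})/2=(1+\varepsilon)(1+\kappa)t_j$.

Since $t_\theta<\varepsilon$, we have $\ell_\theta/2\le2\varepsilon h(v)$. Every $j$ in the sum satisfies $j<I$ and $v\notin T_j$. Each index below $I$ is a round with probability $1/q$, and the claim follows. ∎

**(III) The relaxation.** It remains to compare the separate horizons with one optimal schedule.

**Lemma 2.** *For any weights $w\ge0$, the trees of Proposition 1 satisfy*
$$\frac1q\sum_{i<I}p_i(T_i)\,w(\overline{T_i})\le\rho\,\mathrm{OPT}(w).$$

*Proof.* Let $\tau^*$ be the latencies of an optimal schedule. Truncating that schedule at time $t$ gives $u_w(t)\le\sum_{v:\tau^*_v>t}w_v$. Moreover, $\sum_{i:t_i<\tau}t_i\le(1+\varepsilon)\tau/\varepsilon$ and $q\varepsilon\ge\ln\kappa$. Therefore
$$\frac1q\sum_{i<I}t_iu_w(t_i)\le\frac{1+\varepsilon}{\ln\kappa}\,\mathrm{OPT}(w).$$
As $\mu\le\kappa\le(1+\varepsilon)\mu$, we have
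$$\frac{\kappa+2}{\ln\kappa}\le(1+\varepsilon)\frac{\mu+2}{\ln\mu}=(1+\varepsilon)\mu.$$
Combining these bounds with Proposition 1 proves the lemma. ∎

*Proof of Theorem 1.* Sum Proposition 2 with weights $w_v$ and apply Lemma 2. The second inequality of the theorem holds because $\tau^*_v\ge h(v)$.

To derandomize, try every $\theta$. Charge each client for its visit in the first round that contains it, as in the proof of Proposition 2. Averaged over the shifts, the total charge is a sum of terms, each depending on the offset $\xi$ of only one round. An offset produces at most $n+1$ different families of tours, so we can choose the best family for each round.

Now fix the shifts in order. The mean of the $k$ starting times in a round does not depend on earlier shifts. Hence some shift makes that round's charge at most its average.

Finally, $1+2\varepsilon+\rho<5.32$ for a small enough constant $\varepsilon$. ∎

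**Remark 1.** The same ratio holds when client $v$ needs service time $s_v$ and latency is measured at completion. Set $s_r=0$, and add $(s_u+s_v)/2$ to $d(u,v)$ for $u\ne v$. This gives a metric in which every arrival time is the original completion time minus $s_v/2$.

## 3. The k-Traveling Repairmen Problem with Group Constraints

Deciding feasibility is NP-hard even for one group, so we allow the bounds to be exceeded.

**Definition 1.** A *bi-criteria $(\alpha,\beta)$-approximation* returns, on every feasible instance of Problem 2, a random schedule whose expected cost is at most $\alpha$ times the optimum and which satisfies $\mathbb E[\sum_vw_v^\gamma\tau_v]\le\beta B_\gamma$ for all $\gamma$.

### 3.1 The Layered Linear Program

Treat the objective as group $0$, with $w^0=w$ and a guessed bound $B_0$. For each $i<I$ and each $i$-admissible tree $T$, let $x_{i,T}\ge0$ be the probability of using $T$ at horizon $t_i$. We require
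$$\sum_Tx_{i,T}=1\quad(i<I),\qquad\frac1q\sum_{i,T}x_{i,T}\,p_i(T)\,w^\gamma(\overline T)\le\rho B_\gamma\quad(0\le\gamma\le\Gamma).\tag{Primal}$$

**Proposition 3.** *If some random schedule meets all of $B_0,\dots,B_\Gamma$, then a solution of (Primal) with polynomial support can be found in polynomial time.*

*Proof.* By Farkas' lemma, (Primal) is infeasible exactly when there are $\alpha\in\mathbb R^I$ and $\beta\ge0$ with
$$\alpha_i\le\frac1q\,p_i(T)\,\tilde w(\overline T)\quad\text{for all }i,T,\qquad\sum_i\alpha_i\ge1+\rho\sum_\gamma\beta_\gamma B_\gamma,\tag{Dual}$$
where $\tilde w=\sum_\gamma\beta_\gamma w^\gamma$.

Consider any point with $\beta\ge0$ that satisfies the last inequality. The assumed random schedule shows that $\mathrm{OPT}(\tilde w)\le\sum_\gamma\beta_\gamma B_\gamma$. Apply Proposition 1 to $\tilde w$ for every $i$. By Lemma 2, one of the resulting trees gives a violated constraint.

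We can therefore separate every point. All constraints have polynomial encoding length, so the ellipsoid method finds an inconsistent subsystem of polynomial size (Grötschel et al. 1988). By Farkas' lemma again, (Primal) is feasible using only the trees in that subsystem. We solve this smaller program. ∎

### 3.2 The Bi-criteria Algorithm

> **Algorithm 2: Minimizing Latency Subject to Group Constraints**
>
> 1. Try values $B_0$ that start at $\sum_vw_vh(v)$ and grow by factors of $1+\varepsilon$, through the first that is at least $2w(V)h(V)$.
> 2. Run the procedure of Proposition 3 for each value, discarding the value if separation fails. Keep the solution $x$ for the least successful value.
> 3. Draw each $T_i$ from $x_{i,\cdot}$, use stars for $i\ge I$, and run Steps 2–5 of Algorithm 1.

**Theorem 2.** *For a small enough constant $\varepsilon$, Algorithm 2 is a polynomial-time bi-criteria $(5.32,5.32)$-approximation for Problem 2.*

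*Proof.* After repeated visits are shortcut, every latency satisfies $h(v)\le\tau_v\le2h(V)$. The optimum thus lies in the range searched, and the chosen $B_0$ is at most $1+\varepsilon$ times the optimum. For every $\gamma\ge0$, Proposition 2 and (Primal) give
$$\mathbb E\sum_vw_v^\gamma\tau_v\le(1+2\varepsilon)\sum_vw_v^\gamma h(v)+\rho B_\gamma\le(1+2\varepsilon+\rho)B_\gamma .$$
The last step uses feasibility for $\gamma\ge1$, and Step 1 for $\gamma=0$. ∎

## 4. One Tree for Many Paths

This section proves the following theorem, from which Proposition 1 follows.

**Theorem 3.** *Given rational $t,\nu>0$ and $w\ge0$, one can find a tree $T\ni r$ with*
$$d(T)\le(1+\varepsilon)kt,\qquad\nu\,m(T)+w(\overline T)\le(1+\varepsilon)\frac{\nu kt^2}2+u_w(t).$$
*The algorithm is deterministic, and its running time is $n^{O(1/\varepsilon^2)}$ times a polynomial in the input size.*

*Proof of Proposition 1.* Scale $w$ to integers. Write $t=t_i$, $u=u_w(t)$ and $p^*=(1+\varepsilon)(\kappa+2)t$. For a guess $\hat u>0$, apply Theorem 3 with $\nu=2\hat u/(ktp^*)$. Its guarantee rearranges to
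$$\hat u\,\frac{p_i(T)}{p^*}+w(\overline T)\le\hat u+u.$$

If $u=0$, the guess $\hat u=1/2$ forces $w(\overline T)=0$. Otherwise, one of polynomially many powers of $1+\varepsilon$ satisfies $u\le\hat u\le(1+\varepsilon)u$. The two terms on the left then sum to at most $2\hat u$, so their product is at most $\hat u^2$. Hence
$$p_i(T)\,w(\overline T)\le p^*\hat u\le(1+\varepsilon)p^*u.$$
We try all guesses and keep the tree with the smallest product. ∎

### 4.1 Moats with a Growing Root

Let $G=(U,E)$ be a connected graph with edge costs $g\ge0$, penalties $w\ge0$, and a set $K\ni r$ of *marks* that must be visited.

We maintain a partition of $U$ into *clusters*, initially singletons. Every present or past cluster $S$ has a value $y_S$, initially zero. A present cluster $S$ is *active* if it contains a mark or if $2\sum_{S'\subseteq S}y_{S'}<w(S)$. A cluster that is ever inactive is called *dead*.

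Raise $y_S$ at unit rate for all active clusters. An edge $e$ between different clusters becomes *tight* when the values of the clusters containing exactly one of its ends sum to $g(e)$. At that moment, add $e$ to a forest $F$ and merge its two clusters. The root's cluster is always active, so after $O(|U|)$ events $F$ is a spanning tree, and we stop.

The clusters form a laminar family, and each induces a subtree of $F$. For $Z\subseteq U$, define
$$Y(Z)=2\sum_{S:\ S\cap Z=\emptyset}y_S .$$
Every cluster $S$ without a mark satisfies $2\sum_{S'\subseteq S}y_{S'}\le w(S)$, with equality if $S$ is dead. Summing over the maximal clusters that avoid $Z$ gives
$$Y(Z)\le w(U\setminus Z)\qquad\text{whenever }K\subseteq Z.\tag{1}$$

**Lemma 3.** *If $\mathcal P$ is a family of walks from $r$ that visits $K$, then*
$$Y(\{r\})\le g(\mathcal P)+w(U\setminus V(\mathcal P)),$$
*where edges are counted with multiplicity.*

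*Proof.* Fix an instant of the growth. Let $N$ be the number of active clusters that meet $\mathcal P$ and avoid $r$. The walks enter active clusters at least $N$ times. Each walk starts in an active cluster, so it exits active clusters at least as often as it enters them. The walks therefore cross boundaries of active clusters at least $2N$ times.

Integrating over time gives $g(\mathcal P)\ge Y(\{r\})-Y(V(\mathcal P))$. Now apply (1). ∎

The next lemma shows that this one run of the process serves every larger set of roots.

**Lemma 4.** *For every $Z\ni r$, one can find a subforest $F^Z$ of $F$ that contains $Z\cup K$, has exactly one vertex of $Z$ in each component, and satisfies*
$$g(F^Z)+w(U\setminus V(F^Z))\le Y(Z).$$

*Proof.* Delete from $F$ each edge that merged two clusters both meeting $Z$, and call the result $F'$. By induction on the merges:

- a cluster avoiding $Z$ induces a tree in $F'$;
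- a cluster meeting $Z$ induces a forest with exactly one vertex of $Z$ per component.

Orient $F'$ away from $Z$. Then a cluster avoiding $Z$ has exactly one entering edge, and a cluster meeting $Z$ has none.

Start with $X=U$. While some dead cluster $D$ avoids $Z$, meets $X$, and has no edge of $F'[X]$ directed out of it, remove $D$ from $X$. The set $X$ remains closed under taking parents and contains $Z\cup K$. Let $F^Z=F'[X]$. By laminarity, $U\setminus X$ is a disjoint union of dead clusters, so $w(U\setminus X)\le Y(X)$.

Fix an instant of the growth. Among the present clusters that meet $X$ and avoid $Z$, let $N_a$ be active and $N_d$ inactive. At most $N_a+N_d$ edges of $F^Z$ join different clusters. Each of the $N_d$ inactive clusters has an entering edge, and it has a leaving edge because it was not removed. So at most $2N_a$ ends of these edges lie in active clusters.

All edges of $F$ are tight, so integration gives $g(F^Z)\le Y(Z)-Y(X)$. Adding the two bounds proves the lemma. ∎

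### 4.2 Meeting the Length Budget

We use a standard kind of tree partition (compare Frederickson 1985). Appendix A gives a proof.

**Lemma 5.** *Let a tree have edge weights in $[0,s]$ and total weight $W$. It can be split into edge-disjoint subtrees, each of weight less than $2s$, in either of two ways:*

*(a) all but one of the subtrees have weight at least $s$;*

*(b) there are at most $2W/s+1$ subtrees, and each shares at most four vertices with the others.*

**Lemma 6.** *Let $0<\delta\le1/10$, $A,L>0$ and $0\le L_0\le L$. Suppose that $G[K]$ is connected and every other vertex of $G$ is adjacent to a mark. Let the edges have lengths $0\le c(e)\le\delta^2L$ and costs $0\le a(e)\le A\,c(e)$. Let $\mathcal P$ be a family of walks from $r$ that visits $K$ and has $c(\mathcal P)\le L_0$. Put $Q=a(\mathcal P)+w(U\setminus V(\mathcal P))$.*

*Without knowing $\mathcal P$, one can find in polynomial time a tree $T\ni r$ with*
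$$c(T)\le L_0+50\delta L,\qquad a(T)+w(U\setminus V(T))\le Q+50\delta AL.$$

*Proof.* Put $s=\delta L$ and $M=L_0+6s$, so that $M+2s\le2L$.

*A short tree and a long tree.* For $\lambda\ge0$, run the moat process with $g=a+\lambda c$, and let $T_\lambda=F^{\{r\}}$. Lemmas 3 and 4 give
$$a(T_\lambda)+\lambda c(T_\lambda)+w(U\setminus V(T_\lambda))\le Y(\{r\})\le Q+\lambda L_0.\tag{2}$$
If $c(T_0)\le M$, return $T_0$. Otherwise, note that $Q\le AL+w(U)$, so (2) gives $c(T_\lambda)\le M$ at $\lambda=(AL+w(U))/s$. By bisection, find $\lambda'<\lambda$ with
$$c(T_\lambda)\le M<c(T_{\lambda'}),\qquad(\lambda-\lambda')|U|L\le As.$$

From now on, $g$, $F$ and $Y$ refer to the run at $\lambda$. Write $T'=T_{\lambda'}$ and $\Theta=Q+\lambda L_0+As$. Since $c(T')\le|U|L$, inequality (2) for the two runs yields
$$Y(\{r\})\le\Theta,\qquad g(T')+w(U\setminus V(T'))\le\Theta.\tag{3}$$

*Adding the long tree piece by piece.* Split $T'$ into subtrees $R_1,\dots,R_J$ by Lemma 5(a), with weights $c$. Assign each cluster that meets $T'$ and avoids $r$ to one subtree that it meets. Let
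$$\Delta_i=g(R_i)-2\sum_{S\text{ assigned to }R_i}y_S,$$
and number the subtrees so that $\Delta_1\le\dots\le\Delta_J$.

The sequence $Y(\{r\})+\sum_{i\le j}\Delta_i$ is convex in $j$. Its first term is $Y(\{r\})$, and its last is $g(T')+Y(V(T'))$. Both are at most $\Theta$ by (1) and (3), so every term is.

Let $Z_j=\{r\}\cup V(R_1)\cup\dots\cup V(R_j)$ and $F_j=F^{Z_j}$. A cluster assigned to one of the first $j$ subtrees meets $Z_j$. Lemma 4 therefore gives, for every $j$,
$$\sum_{i\le j}g(R_i)+g(F_j)+w(U\setminus V(F_j))\le\sum_{i\le j}g(R_i)+Y(Z_j)\le\Theta.\tag{4}$$

Let $N_j=\sum_{i\le j}c(R_i)+c(F_j)$. Since $N_0\le M<N_J$, we can fix $j$ with $N_j\le M<N_{j+1}$. Lemma 5(a) gives $j\le2/\delta+1$. Put $R=R_1\cup\dots\cup R_{j+1}$.

*Mixing two subforests of $F$.* Give each edge of $F_j\cup F_{j+1}$ weight $c(e)$, and give the other edges of $F$ weight zero. Split $F$ into $p$ *parts* by Lemma 5(b). Give each vertex a *home* part that contains it.

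For $z\in\{0,1\}^p$, let part $P$ use $F_{j+1}$ if $z_P=1$, and $F_j$ otherwise. Define a subgraph $G_z$ as follows. It contains $R$. From each part, it takes the edges of the forest used there, with their ends, and the home vertices that lie in that forest.

Let $C(z)$ be $c(R)$ plus the length of the edges taken from the parts. Let $f(z)$ be $g(R)$, plus the $g$-cost of those edges, plus the penalties of the vertices missing from the forest used in their home part. Both functions are affine, so they extend to $[0,1]^p$.

By (4) and $c(R_{j+1})<2s$,
$$f(\mathbf 0),\,f(\mathbf 1)\le\Theta+2s(A+\lambda),\qquad C(\mathbf 0)\le M+2s,\qquad C(\mathbf 1)>M.$$
Choose $\alpha\in[0,1]$ with $M\le C(\alpha\mathbf 1)\le M+2s$. Compute an optimal vertex of the linear program
$$\min\Big\{f(z):\ z\in[0,1]^p,\ \ C(z)=C(\alpha\mathbf 1),\ \ \sum_Pz_P\le\alpha p\Big\}.$$
It has at most two fractional coordinates. Round each in a direction that does not increase $f$. Each rounding changes $C$ by less than $2s$, so the resulting integral $z$ satisfies
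$$L_0+2s\le C(z)\le L_0+12s,\qquad f(z)\le\Theta+2s(A+\lambda).$$
It follows that
$$c(G_z)\le L_0+12s,\qquad a(G_z)+w(U\setminus V(G_z))\le f(z)-\lambda C(z)\le Q+3As.\tag{5}$$

*Reconnecting.* Call a part *selected* if $z_P=1$. We have $c(F_j)\le2L$ and $\alpha c(F_{j+1})\le C(\alpha\mathbf 1)\le2L$. Lemma 5(b) thus gives $\alpha p\le8/\delta+1$, so at most $8/\delta+3$ parts are selected.

Consider a vertex of $G_z$ outside $R$. It lies in some part and in the forest used there. Follow its path in that forest toward $Z_j$ or $Z_{j+1}$. The path stays in $G_z$ until it reaches $Z_{j+1}$ or a vertex shared by a selected and an unselected part. Hence the number of components of $G_z$ is at most
$$(j+2)+4(8/\delta+3)\le34/\delta+15\le36/\delta.$$

Both forests contain $K$, so $G_z$ does too. By the assumptions on $K$, the vertices of $G_z$ induce a connected subgraph of $G$. We can therefore connect $G_z$ with fewer than $36/\delta$ edges, of total length at most $36s$ and total cost at most $36As$. By (5), any spanning tree of the result has the required properties. ∎

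### 4.3 Proof of Theorem 3

Put $L=kt$ and $\delta=\varepsilon/100$. Let $\mathcal P$ be a $t$-fleet attaining $u_w(t)$. If one of its paths traverses an edge between times $\sigma$ and $\sigma'$, the ends of that edge have heights at most $\sigma$ and $\sigma'$. The edge's moment is thus at most $(\sigma'^2-\sigma^2)/2$. Summing along the paths gives
$$d(\mathcal P)\le L,\qquad m(\mathcal P)\le kt^2/2.\tag{6}$$

We next define marks $K$ and a set $E_0$ of long edges. If $k\ge\delta^{-2}$, then $t\le\delta^2L$, and we take $K=\{r\}$ and $E_0=\emptyset$. Otherwise, mark $r$ and move along each path of $\mathcal P$ as follows:

- If the edge after the current mark is longer than $\delta^2L$, put it in $E_0$ and mark its far end.
- If not, mark the last vertex within path distance $\delta^2L$ of the current mark.

Two consecutive steps advance more than $\delta^2L$. There are thus at most $2/\delta^2+k\le3/\delta^2$ steps in total, and we can enumerate all $n^{O(1/\delta^2)}$ candidates for $(K,E_0)$.

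Consider the correct candidate. Let $U$ consist of the vertices of height at most $t$ that lie within distance $\delta^2L$ of $K$. Let $G$ have the edges of $E_0$ and all pairs in $U$ at distance at most $\delta^2L$. Then $\mathcal P$ lies in $G$, the graph $G[K]$ is connected, and every other vertex is adjacent to a mark.

Set $c=a=0$ on $E_0$, and set $c=d$ and $a=\nu m$ on all other edges. Apply Lemma 6 with $w_r=0$, $A=\nu t$ and $L_0=L-d(E_0)$. The fleet uses every edge of $E_0$, so (6) gives $c(\mathcal P)\le L_0$ and $a(\mathcal P)\le\nu(kt^2/2-m(E_0))$.

Now restore the lengths and moments of $E_0$, and the penalties outside $U$. The tree of Lemma 6 satisfies
$$d(T)\le(1+50\delta)kt,\qquad\nu\,m(T)+w(\overline T)\le(1+100\delta)\frac{\nu kt^2}2+u_w(t).$$
Discard the candidates for which the procedure fails or the length bound is violated. Among the rest, return the tree minimizing $\nu\,m(T)+w(\overline T)$. ∎

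## 5. Conclusion and Open Problems

We improved the approximation ratio of the $k$-traveling repairmen problem from $7.183$ to $5.32$, for every metric, all nonnegative weights and any fleet size. Because the rounding treats each client separately, the same factor holds under any number of group constraints.

**Future Directions.** We do not determine the optimal ratio, and our bound gives no improvement for one vehicle. The gap between $1+\mu$ and $\mu^*$ has two sources. The outward trip contributes the additive $1$, and the return trips raise $\mu^*$ to $\mu$. Avoiding the returns at no other cost would give $1+\mu^*\approx4.59$.

Our rounding also relies on all vehicles sharing a depot. For arbitrarily many depots, it does not improve the ratio $8.497$ of Post and Swamy (2015). Finally, the enumeration in Theorem 3 makes the running time a polynomial of high degree, and it would be useful to remove it.

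## Appendix A. Proof of Lemma 5

Root the tree. While its weight is at least $s$, choose a lowest vertex $x$ with weight at least $s$ below it. A *branch* at $x$ is an edge to a child together with everything below that child. Every branch has weight less than $2s$.

If some branch has weight at least $s$, cut it off. Otherwise, collect branches until their total weight first reaches $s$, and cut them off together. In both cases the removed subtree has weight in $[s,2s)$, and $x$ also stays in the remaining tree. Whatever is left at the end forms the last subtree. This proves (a).

For (b), attach a dummy leaf edge of weight $s/2$ to $x$ after each cut, and delete all dummy edges at the end. Each cut now lowers the remaining weight by at least $s/2$, so there are at most $2W/s$ cuts.

Consider a shared vertex of a subtree, other than its top vertex. An earlier cut was made there, so the vertex carries a dummy edge belonging to this subtree. A subtree of weight less than $2s$ contains at most three dummy edges. It therefore has at most four shared vertices. ∎
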